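\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{{\rm i}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Sharp stability for an inverse random source problem]{Sharp stability at every wave number for the inverse random source problem in anisotropic, trapping and absorbing media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the recovery of the strength of a white noise source from correlations of the radiated field at one wave number $k$. The medium has an arbitrary smooth anisotropic principal part and a complex $C^{1,1}$ refractive index. No nontrapping or smallness condition is imposed. We prove that two strengths which are bounded in $H^s$, and whose data differ by $\delta$, differ in $L^2$ by at most $C(1+(\ln\delta^{-1}-Ck)_+)^{-s}$, with $C$ independent of $k$. A lower bound of the same form shows that both the exponent and the linear threshold in $k$ are optimal. Rougher indices are covered with a larger threshold. For ordered strengths the stability is Lipschitz, and in smooth media its constant has the optimal order $e^{Ck}$.
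\end{abstract}

\maketitle

\section{Introduction}

A deterministic source is not determined by the field that it radiates at one frequency. A spatially uncorrelated random source behaves differently, because its strength is determined by the two-point correlations of the field \cite{Dev,HRS}. This fact is used in aeroacoustics and in passive imaging, where the medium is rarely homogeneous and the wave number is often large. One therefore wants to know how accurate the correlations must be, as a function of the wave number, in a general medium.

Li and Liang \cite{LL} proved single-frequency estimates in homogeneous and in isotropic inhomogeneous media; we recall them below. Related estimates in homogeneous media appear in \cite{LLW,WXZ}, and multi-frequency data in nontrapping media are treated in \cite{QXZ2}. For a homogeneous medium, Mickan and Hohage \cite{MH} obtained the logarithmic exponent $s$ in $L^2$, together with bounds that improve as $k$ grows. For the fractional Helmholtz equation at a fixed frequency, Qiu, Xu and Zhao \cite{QXZ} proved a logarithmic estimate, and a Lipschitz estimate for ordered strengths. In an inhomogeneous medium the usual tool is the family of complex geometric optics (CGO) solutions. Their standard construction needs a parameter of size $k^2$ and leads to constants $e^{Ck^2}$, as in \cite{NUW}. It is not available in a general anisotropic medium.

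We consider the radiating solution of
\begin{equation}\label{eq:main}
Pu:=\nabla\cdot(\cA\nabla u)+k^2(1+q)u=\sqrt\mu\,\dot W\quad\text{in }\R^3,
\end{equation}
where $k>0$ and $\dot W$ is real white noise. The matrix $\cA$ is smooth, real, symmetric and positive definite, and $\Im q\ge0$. Both $\cA-I$ and $q$ have compact support in the unit ball $B_1$. We assume
\[
q\in C^\gamma,\quad 0\le\gamma\le2,\qquad\text{and put}\quad\kappa=\frac4{2+\gamma}.
\]
Here $C^\gamma$ means $L^\infty$ for $\gamma=0$, $C^{0,\gamma}$ for $0<\gamma\le1$, and $C^{1,\gamma-1}$ for $1<\gamma\le2$. Thus $\kappa=1$ for $q\in C^{1,1}$. A \emph{strength} is a nonnegative $\mu\in L^2(\R^3)$ vanishing outside $B_1$.

Fix $R>1$. The data are $F_\mu(x,y)=\E[u(x)u(y)]$ for $x,y\in\partial B_R$. For two strengths we write
\[
\nu=\mu_1-\mu_2,\qquad \delta=\|F_{\mu_1}-F_{\mu_2}\|_{L^2(\partial B_R\times\partial B_R)}.
\]
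Let $\nu_{\le\lambda}$ and $\nu_{>\lambda}$ be the parts of $\nu$ with frequencies $|\xi|\le\lambda$ and $|\xi|>\lambda$. Put $s_2=s$ and $s_\infty=s-\frac32$.

\begin{theorem}\label{thm:main}
There is a constant $C$, depending only on $R$, $\cA$, $\gamma$ and a bound for $\|q\|_{C^\gamma}$, such that for all $k>0$ and all pairs of strengths
\begin{equation}\label{est:main}
\|\nu\|_{L^2}\le e^{C\lambda}\delta+2\|\nu_{>\lambda}\|_{L^2}\qquad\text{whenever }\lambda\ge(1+k)^\kappa .
\end{equation}
If $p\in\{2,\infty\}$, $s_p>0$ and $\|\nu\|_{H^s(\R^3)}\le1$, then, with $C$ depending also on $s$,
\begin{equation}\label{est:log}
\|\nu\|_{L^p}\le C\big(1+(\ln\delta^{-1}-Ck^\kappa)_+\big)^{-s_p}.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:ordered}
Let $q$ be Lipschitz and let $\mu_1\ge\mu_2$. For every $k>0$ and $s>\frac32$,
\[
\|\nu\|_{L^1}\le C_k\delta,\qquad
\|\nu\|_{L^\infty}\le C(C_k\delta)^\theta\|\nu\|_{H^s}^{1-\theta},\qquad\theta=\frac{2s-3}{2s+3},
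\]
where $C_k=e^{C(1+k)^4}$. If $q$ is smooth and nowhere equal to $-1$, one can take $C_k=e^{C(1+k)}$. If $\cA=I$ and $q=0$, one can take $C_k=C(1+k)^2$. The constants $C$ do not depend on $k$.
\end{theorem}

Let $\omega_p(k,\delta)$ be the supremum of $\|\mu_1-\mu_2\|_{L^p}$ over strengths with $\|\mu_j\|_{H^s}\le\frac12$ whose data differ by at most $\delta$.

\begin{theorem}\label{thm:sharp}
Let $s>\frac32$, $p\in\{2,\infty\}$ and $0<\delta\le1$.
\begin{enumerate}
\item[(a)] For every medium and every $k$ there is $c>0$ with $\omega_p(k,\delta)\ge c(1+\ln\delta^{-1})^{-s_p}$. The exponent $\theta$ in Theorem \ref{thm:ordered} cannot be increased.
\item[(b)] There are a smooth absorbing medium with $\cA=I$ and a constant $c>0$ such that, for all $k\ge1$ and all $\delta$,
\[
\omega_p(k,\delta)\ge c\big(1+(\ln\delta^{-1}-ck)_+\big)^{-s_p}.
\]
In this medium every constant $C_k$ in the Lipschitz estimate satisfies $C_k\ge ce^{ck}$.
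\item[(c)] There are a smooth medium with $\cA=I$, $q\ge0$ and a constant $c>0$ such that $\omega_p(k,e^{-ck})\ge c$ for all $k\ge1$ outside a set of finite measure.
\end{enumerate}
\end{theorem}

We compare these results with \cite{LL}. There $\cA=I$, $q\in C^{1,\alpha}$, $s>3$ and $\mu_2=0$, and the size $M\ge\delta$ of the data involves three correlations of the Cauchy data. For large $k$, the bound for $\|\mu_1\|_{L^\infty}$ is $C(k^5/\ln(3+M^{-1}))^{s/3-1}$. When $q=0$ and $k$ exceeds a threshold depending on $M$, it is $C(k^5M)^{1-3/s}$. Theorem \ref{thm:ordered} replaces both by a H\"older estimate with the optimal exponent, valid at every $k$. Its form and exponent are those found in \cite{QXZ} for the fractional equation at a fixed frequency.

The main point is the dependence on $k$ in Theorem \ref{thm:main}, which applies to arbitrary pairs of strengths. For $q\in C^{1,1}$ and any $\cA$, recovery at the optimal rate begins at the noise level $e^{-Ck}$. By Theorem \ref{thm:sharp}, this determines the worst-case modulus of continuity for all $k\ge1$ and all $\delta$, up to the values of the constants. It also shows that the increasing stability of \cite{MH} does not extend to general media, even without absorption. For $\gamma<2$ we do not claim that $\kappa$ is optimal.

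The proof uses no CGO solutions. We construct functions $K(x,y)$ that solve the homogeneous equation in both variables and have nearly prescribed values on the diagonal. To do so we change the metric conformally to one of negative curvature, a known convexification device (cf.\ \cite{Gro}). We then apply H\"ormander's $L^2$ method \cite{Hor} to the commuting operators $P_x$ and $P_y$. Solutions in two variables are central to recent uniqueness proofs for the anisotropic Calder\'on problem \cite{CJLT,AC}, and \cite{AC} also uses the convexity of a negatively curved distance on the product. The new ingredient here is Proposition \ref{prop:key}, which admits complex potentials whose size is the square of the large parameter.

Section \ref{sec:2} describes the direct problem and the data. Section \ref{sec:3} proves the weighted estimate and the three theorems. Section \ref{sec:4} lists the remaining questions.

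\section{The direct problem}\label{sec:2}

By Rellich's lemma, unique continuation and Fredholm theory, $Pu=f$ has exactly one radiating solution for every $k>0$ and every compactly supported $f\in L^2$; see \cite[Chapter 1]{CCH}. Let $G$ be the Green function, $PG(\cdot,z)=\delta_z$. It is symmetric and continuous off the diagonal. Outside $\overline{B_1}$ the solution of \eqref{eq:main} is the Wiener integral $u(x)=\int G(x,z)\sqrt{\mu(z)}\,dW_z$. The It\^o isometry gives
\begin{equation}\label{eq:F}
F_\mu(x,y)=\int_{B_1}G(x,z)G(y,z)\mu(z)\,dz .
\end{equation}

We call $K\in L^2(B_{2R}\times B_{2R})$ a \emph{bisolution} if $P_xK=P_yK=0$. Bisolutions are continuous, since $P_x+P_y$ is elliptic. Let $\mathcal T$ be the exterior Dirichlet-to-Neumann map on $\partial B_R$, and let $\cB=\mathcal T-\partial_n$.

\begin{lemma}\label{lem:data}
Every bisolution satisfies
\[
\Big|\int\nu(z)K(z,z)\,dz\Big|\le\delta\|\cB_x\cB_yK\|_{L^2(\partial B_R\times\partial B_R)}\le C(1+k)^6\delta\|K\|_{L^2}.
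\]
\end{lemma}

\begin{proof}
On spherical harmonics of degree $l$, the map $\mathcal T$ is multiplication by a number of modulus at most $k+(l+1)/R$ \cite[Theorem 2.6.1]{Ned}. In particular it is symmetric. Let $PU=0$ in $B_{2R}$ and $z\in B_1$. Green's formula and $\partial_nG(\cdot,z)=\mathcal TG(\cdot,z)$ give
\[
U(z)=\int_{\partial B_R}G(x,z)\cB U(x)\,ds(x).
\]
The trace theorem and the interior $H^2$ estimate give $\|\cB U\|_{L^2(\partial B_R)}\le C(1+k)^3\|U\|_{L^2(B_{2R})}$. Apply both facts in each variable of $K$ and use \eqref{eq:F}.
\end{proof}

If $q$ is real, one may use $\overline G$ in the second variable. Theorems \ref{thm:main} and \ref{thm:ordered} then hold for the data $\E[u(x)\overline{u(y)}]$ as well.

\section{The inverse problems}\label{sec:3}

By Lemma \ref{lem:data}, we need bisolutions of size $e^{C\lambda}$ whose values on the diagonal approximate a given function of frequency at most $\lambda$.

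\subsection{A change of metric}

Let $g_0=(\det\cA)\cA^{-1}$, so that $\nabla\cdot\cA\nabla=(\det\cA)\Delta_{g_0}$. On $N=B_{3R}$ define
\[
g=e^{2\phi}g_0,\qquad\phi(x)=e^{\ell|x|^2}-\ln(9R^2-|x|^2)-\ell' .
\]

\begin{lemma}
For large $\ell$, the metric $g$ is complete and its sectional curvatures are bounded above by a negative constant. Its curvature tensor is bounded together with all covariant derivatives.
\end{lemma}

\begin{proof}
The function $e^{-\phi}$ is a smooth defining function of $\partial N$. This gives completeness and the bounds on the curvature tensor. Write $\phi=\Psi(\psi)$ with $\psi=|x|^2$. In a $g_0$-orthonormal frame,
\begin{align*}
-e^{2\phi}\mathrm{Sec}_g(e_1,e_2)={}&-\mathrm{Sec}_{g_0}(e_1,e_2)+\Psi'(\psi_{11}+\psi_{22})\\
&+\Psi''(\psi_1^2+\psi_2^2)+\Psi'^2\psi_3^2 .
\end{align*}
For large $\ell$ we have $\Psi'\ge\ell$ and $\Psi''\ge\ell\Psi'/2$ on $\overline{B_1}$. There the right side is at least $-C+\Psi'(\psi_{11}+\psi_{22}+\frac\ell2|\nabla\psi|^2)$. This is positive for large $\ell$, because $\Hess\psi>0$ at the only critical point of $\psi$. Outside $B_1$ the metric $g_0$ is Euclidean, and the right side is at least $c(9R^2-|x|^2)^{-2}\ge c'e^{2\phi}$.
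\end{proof}

Fix $\ell$, and then fix $\ell'$ so that $B_{2R}$ has $g$-diameter at most $1$. The conformal covariance of the Yamabe operator gives
\begin{equation}\label{eq:conf}
(\Delta_g+V)(e^{-\phi/2}u)=e^{-\phi/2}\varrho\,Pu,\qquad V=V_0+k^2\varrho(1+q),
\end{equation}
where $\varrho=e^{-2\phi}/\det\cA$ and $V_0$ belong to $C^\infty(\overline N)$ and do not depend on $k$. Note that $\|v\|_{C^2(N,g)}\le C\|v\|_{C^2(\overline N)}$ and $|\nabla\phi|_g\le C$.

Put $r=\frac12d_g(x,y)$. Let $\cM=\{(x,y)\in N\times N:r<1\}$, with the metric $\frac12(g\oplus g)$. Since $N$ is a Cartan--Hadamard manifold of bounded geometry, $r^2$ and the parallel transport from $x$ to $y$ are smooth on $\cM$, with bounded derivatives of each order. We identify $T_xN$ with $T_yN$ by this transport.

Let $J(v_1,v_2)=(v_1,-v_2)$, and let $\Pi$ be the orthogonal projection onto the vectors $(v,-v)$. Then $J$ is parallel and $\Pi J+J\Pi=J$. Set $J_+=I$, $J_-=J$ and
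\[
\Delta_\pm=\dv J_\pm\nabla=2(\Delta_{g,x}\pm\Delta_{g,y}),\qquad\partial_r=\nabla r,\qquad X=J\nabla r .
\]
The fields $\partial_r$ and $X$ are orthonormal. They slide $x$ and $y$ along their common geodesic, so $[X,\partial_r]=0$. Let $\xi^\perp$ be the component of $\xi$ orthogonal to both. With $\nabla'w=\Pi\nabla^\perp w$ and $\nabla''w=(I-\Pi)\nabla^\perp w$, we have
\[
|\nabla w|^2=|\partial_rw|^2+|\nabla'w|^2+|Xw|^2+|\nabla''w|^2 .
\]
The last two terms add up to $|(I-\Pi)\nabla w|^2$.

\begin{lemma}\label{lem:geom}
The following statements hold on $\cM$.
\begin{enumerate}
\item[(a)] $\Hess r=r^{-1}(\Pi-dr\otimes dr)+\cR$, where $cr|\xi^\perp|^2\le\cR(\xi,\xi)\le Cr|\xi^\perp|^2$.
\item[(b)] The functions $r\Delta_\pm r$ are smooth with bounded derivatives. Moreover $r\Delta_+r=2+O(r^2)$ and $r\Delta_-r=O(r^3)$.
\item[(c)] For all small $r_0$ and all $w\in C_c^\infty(\cM)$,
\[
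\int_{r<r_0}|w|^2\le C\int_{r<r_0}(|Xw|^2+|\nabla''w|^2).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The Hessian of the distance is the minimum of the index form over normal fields with prescribed end values. Hence $\Hess r(\xi,\xi)$ lies between its values in two spaces of constant curvature $-\omega^2<0$. These values are
\[
\omega\coth(\omega r)|\Pi\xi^\perp|^2+\omega\tanh(\omega r)|(I-\Pi)\xi^\perp|^2 ,
\]
which proves (a). We have $\Delta_+(r^2)=2+2r\Delta_+r$ and $\Delta_-(r^2)=2r\Delta_-r$. Taking traces in (a) gives $r\Delta_+r=2+O(r^2)$ and $r\Delta_-r=O(r^2)$. The last function is odd under the exchange of $x$ and $y$, so it is $O(r^3)$.

For (c), let $v=\nabla_g(1+d_g(0,x)^2)^{1/2}$. It is bounded, and $\dv_gv\ge c>0$ by Laplacian comparison. The field $Z=(v(x),v(x))$ on $\cM$ satisfies $\Pi Z=0$, $Zr=0$ and $\dv Z=\dv_gv+O(r)$. Integrate $\dv(|w|^2Z)$ over $\{r<r_0\}$ and apply the Cauchy--Schwarz inequality.
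\end{proof}

\subsection{A weighted estimate}

In this subsection, integrals and norms are taken over $\cM$. Let $L\ge2$ and $\tau\ge L^3$. Define
\begin{gather*}
\varepsilon=L/\tau,\qquad\rho=(r^2+\varepsilon^2)^{1/2},\qquad t=1-r^2,\\
a(r)=\tau\big(\arctan(r/\varepsilon)+r\big)t^{-L},\qquad\Phi=\int_0^ra .
\end{gather*}
The weight $\Phi$ is smooth on $\cM$, since $a$ is odd. We also use
\begin{gather*}
h=a/r,\qquad b=h-a',\qquad m=1+ar,\qquad\sigma=\rho^{-1}+L/t,\\
\Lambda=(a^2+a')^{1/2},\qquad|w|_1^2=|\nabla w|^2+\Lambda^2|w|^2 .
\end{gather*}
The constants $c,C$ depend only on $g$. The constants $C_L$, and those implicit in $\simeq$, may also depend on $L$.

We have $a'=(L\rho^{-2}+\tau)t^{-L}+2Lra/t$ and $h'=-b/r$. These formulas give
\begin{equation}\label{eq:w1}
\begin{gathered}
\sigma^2\le2a'/L,\qquad ar\le a'/L,\qquad|b|\le C\sigma a,\qquad h\le C\Lambda^2,\\
|\nabla^ja'|\le C\sigma^ja',\qquad|\nabla^jh|\le C\sigma^jh\qquad(j=1,2),
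\end{gathered}
\end{equation}
and
\begin{equation}\label{eq:w2}
\begin{gathered}
\Lambda\simeq\tau t^{-L},\qquad h\simeq\Lambda/\rho,\qquad m\simeq\Lambda\rho,\\
(\rho^{-2}+\tau)t^{-L}\le a'\le C_Lh/t .
\end{gathered}
\end{equation}

For a bounded complex function $V$ on $N$, put $V_\pm=2(V(x)\pm V(y))$ and
\[
A_\pm=e^{-\Phi}(\Delta_\pm+V_\pm)e^{\Phi}.
\]
These two operators commute. Explicitly,
\[
A_+=\Delta_++a^2+T_++V_+,\qquad A_-=\Delta_-+T_-+V_-,
\]
where $T_+=2a\partial_r+\Delta_+\Phi$ and $T_-=2aX+a\Delta_-r$ are skew-symmetric. For $w=(w_+,w_-)$ let
\[
Q(w)=\|A_+^*w_++A_-^*w_-\|^2+\|A_+w_--A_-w_+\|^2 .
\]

\begin{proposition}\label{prop:key}
There are $L,\tau_0,\eta>0$ with the following property. Let $\tau\ge\tau_0$ and $V=V^s+V^r$, where $V^s$ is smooth,
\[
\|V^s\|_{C^2(N,g)}\le\eta\tau^2,\qquad\|V^r\|_{L^\infty}\le\eta\tau .
\]
Then every $w\in L^2(\cM)^2$ with $Q(w)<\infty$ satisfies
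\begin{equation}\label{eq:key}
\int\big(a'|w_+|_1^2+m|w_-|_1^2\big)\le C_LQ(w).
\end{equation}
\end{proposition}

The proof needs three lemmas. In them $V=V^s$ and $w_\pm\in C_c^\infty(\cM)$. The number $L$ is large, and $\eta$ and $1/\tau$ are small in terms of $L$. In particular $|V_+|\le\Lambda^2$. The field $E=\nabla V_-$ satisfies
\begin{equation}\label{eq:V}
\nabla V_+=JE,\qquad|E|+|\nabla E|\le C\eta\tau^2,\qquad|V_-|+|(I-\Pi)E|\le C\eta\tau^2r .
\end{equation}
Let $\widetilde T_\pm=T_\pm+\ii\Im V_\pm$ be the skew-symmetric part of $A_\pm$. Write
\[
\widetilde X=\frac{\widetilde T_-}{2a}=X+\beta_-,\qquad\beta_-=\frac{\Delta_-r}2+\frac{\ii\Im V_-}{2a}.
\]
We introduce the quadratic quantities
\begin{align*}
I_1&=\int a'\big(|\partial_rw_+|^2+a^2|w_+|^2\big),\\
I_2&=\int\big(a'|Xw_-|^2+h|\nabla'w_+|^2+h|\nabla''w_-|^2+ar|\nabla^\perp w_-|^2\big),\\
\cG_0&=I_1+I_2+\|A_+w_+\|^2+\|A_+w_-\|^2+\|\widetilde T_+w_+\|^2+\|\widetilde T_-w_-\|^2,\\
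\cG&=\cG_0+\int\big(a'|w_+|_1^2+m|w_-|_1^2+h|Xw_-|^2\big).
\end{align*}
A term is called \emph{negligible} if it is bounded by $C_L(\eta+\tau^{-1/2})\cG$.

\begin{lemma}\label{lem:G}
We have $\|hw_+\|^2\le(\frac13+CL^{-1/2})I_1$ and $\cG\le C_L\cG_0$. Up to a negligible term,
\begin{equation}\label{eq:G1}
\int a'|w_+|_1^2+\|\Lambda\widetilde Xw_-\|^2\le C\cG_0 .
\end{equation}
\end{lemma}

\begin{proof}
Integration by parts gives
\[
0\le\int a'|\partial_rw_++aw_+|^2=I_1-\int\dv(aa'\partial_r)|w_+|^2 .
\]
By Lemma \ref{lem:geom}(b) and \eqref{eq:w1}, $\dv(aa'\partial_r)=3a'^2+O(\sigma aa')$, and $\sigma a\le CL^{-1/2}\Lambda^2$. Hence $\|a'w_+\|^2\le(\frac13+CL^{-1/2})I_1$. The first claim follows, since $\|bw_+\|^2\le CI_1/L$.

For a real smooth function $\zeta=\zeta(r)$ we have the energy identity
\begin{equation}\label{eq:energy}
\begin{split}
\int\zeta|\nabla v|^2={}&\int\big(\zeta(a^2+\Re V_+)+\tfrac12\Delta_+\zeta-a\zeta'\big)|v|^2\\
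&-\Re\langle A_+v,\zeta v\rangle .
\end{split}
\end{equation}
The choice $\zeta=a'$, $v=w_+$ bounds the first term of \eqref{eq:G1}. Next, $|\beta_-|\le Cr+C\eta\tau^2/h$. By \eqref{eq:w2}, the term $\int(a'+h)|\beta_-w_-|^2$ is therefore negligible. The rest of \eqref{eq:G1} follows from
\[
\|\Lambda\widetilde Xw_-\|^2=\tfrac14\|\widetilde T_-w_-\|^2+\int a'|Xw_-+\beta_-w_-|^2 .
\]
Since $h\le C\Lambda^2$, we also get $\int h|Xw_-|^2\le C\cG_0$ up to a negligible term.

It remains to bound $\int m|v|_1^2$ for $v=w_-$. Consider $\Re\langle A_+v,r\partial_rv\rangle$. The field $r\partial_r=\nabla(r^2/2)$ has bounded derivative. After integration by parts, the terms $\Delta_+$ and $a^2+\Delta_+\Phi$ of $A_+$ therefore contribute at most $C_L\int t^{-1}|v|_1^2$. The term $2a\partial_r$ contributes $2\int ar|\partial_rv|^2$. Thus
\[
\int ar|\partial_rv|^2\le C_L\int t^{-1}|v|_1^2+C\int h^{-1}\big(|A_+v|^2+|V_+v|^2\big).
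\]
The other components of $\nabla v$ have already been estimated with the weight $ar\le h$. We now use \eqref{eq:energy} with $\zeta=ar$ to estimate $\int a^3r|v|^2$. The terms containing $V_+$ are negligible, and $|\Delta_+(ar)|+a(ar)'\le C_L\Lambda^2/t$. Up to a negligible term we obtain
\begin{equation}\label{eq:m}
\int m|v|_1^2\le C_L\cG_0+C_L\int t^{-1}|v|_1^2 .
\end{equation}
The part of the last integral over $r\ge\frac12$ is negligible. By \eqref{eq:energy} with $\zeta=1$, the remaining part is at most $C\|\Lambda v\|^2+C\|A_+v\|^2$.

Take $C'$ large in terms of $L$. As $m\simeq\Lambda\rho$, the part of $\|\Lambda v\|^2$ over $r\ge C'/\tau$ is absorbed by the left side of \eqref{eq:m}. On $r<C'/\tau$ we have $\Lambda^2\simeq h\simeq\tau^2$. Lemma \ref{lem:geom}(c) bounds this part by $C_L\int h(|Xv|^2+|\nabla''v|^2)$. So $\cG\le C_L\cG_0$ up to a negligible term, which we absorb.
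\end{proof}

The next lemma controls the terms in which the potential couples $w_+$ to $w_-$. A direct use of the Cauchy--Schwarz inequality would lose a power of $\tau$ here.

\begin{lemma}\label{lem:pair}
Let $Y$ be a complex vector field and $Y_0$ a function, with $t|Y|\le\tau^2$ and $t|Y_0|\le\tau^2\Lambda$. Assume that $r|\nabla Y|\le\tau^2$ and $r|\nabla Y_0|\le\tau^3$ for $\varepsilon\le r\le\frac12$. Then
\[
|\langle Yw_++Y_0w_+,w_-\rangle|\le C_L\cG .
\]
\end{lemma}

\begin{proof}
The integrand is at most $C_L\tau|w_+|_1|w_-|_1$. This suffices where $r\le2\varepsilon$ or $r\ge\frac14$, because $\tau^2\le C_La'm$ there. Using a cutoff with derivative $O(1/r)$, we may assume that $Y$ and $Y_0$ are supported in $\varepsilon<r<\frac12$. In this region $a\simeq\Lambda\simeq\tau$.

Put $\beta=\Im V_+/(2a)$. Then $|\beta|+r|\nabla\beta|\le C_L\eta\tau$, and
\[
\tau|\partial_rw_++\ii\beta w_+|\le C_L\big(|\widetilde T_+w_+|+r^{-1}|w_+|_1\big).
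\]
By \eqref{eq:w2}, each of the following functions has integral at most $C_L\cG$ over the region:
\begin{gather*}
r^{-1}|w_+|_1|w_-|_1,\qquad\tau|w_+|_1\big(|Xw_-|+|\nabla''w_-|\big),\\
\big(|A_+w_+|+|\widetilde T_+w_+|+\tau|\nabla'w_+|+\tau|\partial_rw_++\ii\beta w_+|\big)|w_-|_1 .
\end{gather*}
Write $\equiv$ for equality modulo such terms. The component $\Pi Y^\perp$ contributes $\equiv0$. So does $(I-\Pi)Y$, after one integration by parts. In the radial component we may replace $\partial_rw_+$ by $-\ii\beta w_+$. Hence only a term of the type $Y_0$ remains.

Suppose that $\zeta$ is supported in the region and $|\zeta|+r|\nabla\zeta|\le C_L\tau$. Since $A_+=\Delta_++a^2+\Re V_++\widetilde T_+$, we get
\begin{align*}
\int\zeta(a^2+\Re V_+)w_+\overline{w_-}
&\equiv\int\zeta\nabla w_+\cdot\nabla\overline{w_-}
\equiv\int\zeta\,\partial_rw_+\,\partial_r\overline{w_-}\\
&\equiv-\int\ii\beta\zeta w_+\partial_r\overline{w_-}
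\equiv\int\ii\beta\zeta\,\partial_rw_+\,\overline{w_-}
\equiv\int\beta^2\zeta w_+\overline{w_-}.
\end{align*}
Choose $\zeta=Y_0/(a^2+\Re V_+-\beta^2)$. The denominator is at least $a^2/2$ for small $\eta$, so this choice is allowed.
\end{proof}

For $i,j\in\{+,-\}$ let $\cC_{ij}=\langle[A_i,A_j^*]w_j,w_i\rangle$.

\begin{lemma}\label{lem:comm}
Up to negligible terms,
\begin{align*}
\cC_{++}+\cC_{--}&\ge(8-C/L)I_1+cI_2,\\
|\cC_{+-}|&\le4\|A_-w_-\|\,\|hw_+\|+CL^{-1/2}\cG_0 .
\end{align*}
\end{lemma}

\begin{proof}
A superscript $0$ refers to $V=0$. We first show that $\cC_{ij}-\cC_{ij}^0$ is negligible. The difference of the commutators is $[A_i^0,\overline{V_j}]+[A_j^0,\overline{V_i}]^*$, and
\[
\langle[A_i^0,\overline{V_j}]u,v\rangle=\int J_i\nabla\overline{V_j}\cdot\big(\bar v\nabla u-u\nabla\bar v+2u\bar v\nabla\Phi\big).
\]
If $i=j$, the vector field is $J\overline E$. By \eqref{eq:V}, the two integrands are bounded by
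\[
C\eta\tau^2|w_+|_1|w_+|\quad\text{and}\quad C\eta\tau^2\big(|Xw_-|+|\nabla''w_-|+r|w_-|_1\big)|w_-| .
\]
Their integrals are negligible by \eqref{eq:w2}. If $i\ne j$, the vector field is $\overline E$, and we integrate by parts to remove the derivative from $w_-$. The term with $\dv E$ is at most $C\eta\tau^2\int|w_+w_-|$, which is negligible. The other terms are negligible by Lemma \ref{lem:pair}.

Since $A_j^{0*}=A_j^0-2T_j$, we have $[A_i^0,A_j^{0*}]=2[T_j,A_i^0]$. Let $H=\Hess\Phi$. As $J_i$ and $J_j$ are parallel, integration by parts gives the Rellich identity
\[
\langle[T_j,\Delta_i]u,v\rangle=\int\big(2H(J_i\nabla u,J_j\nabla\bar v)+2H(J_j\nabla u,J_i\nabla\bar v)-(\Delta_i\Delta_j\Phi)u\bar v\big).
\]
Moreover $[T_+,a^2]=4a^2a'$, $[T_-,a^2]=0$ and $[T_-,T_+]=-2a'T_-$. By Lemma \ref{lem:geom},
\[
H=h\Pi-b\,dr\otimes dr+a\cR,\qquad\Delta_+\Phi=a'+h\,r\Delta_+r,\qquad\Delta_-\Phi=h\,r\Delta_-r .
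\]
Together with \eqref{eq:w1} and \eqref{eq:w2}, this yields
\begin{equation}\label{eq:four}
\begin{gathered}
|\Delta_+^2\Phi|\le C\sigma^2(a'+h)\le Ca'\Lambda^2/L,\\
|\Delta_\pm\Delta_-\Phi|\le Ca(1+\sigma r)^2\le C_L\Lambda^2/\tau .
\end{gathered}
\end{equation}
The first claim now follows from the formula for $H$ and
\begin{align*}
\cC^0_{++}&=\int\big(8H(\nabla w_+,\nabla\overline{w_+})+(8a^2a'-2\Delta_+^2\Phi)|w_+|^2\big),\\
\cC^0_{--}&=\int\big(8H(J\nabla w_-,J\nabla\overline{w_-})-2(\Delta_-^2\Phi)|w_-|^2\big).
\end{align*}

For the mixed term we use $\Pi J+J\Pi=J$. Up to a negligible term from \eqref{eq:four},
\begin{align*}
\cC^0_{+-}={}&4\int hJ\nabla w_-\cdot\nabla\overline{w_+}-4\int b\big(\partial_rw_-X\overline{w_+}+Xw_-\partial_r\overline{w_+}\big)\\
&-4\langle a'T_-w_-,w_+\rangle+\mathcal E .
\end{align*}
Here $\mathcal E$ comes from $a\cR$. By \eqref{eq:w1} and \eqref{eq:G1}, it is bounded by $C\int ar|\nabla^\perp w_-||\nabla w_+|\le CL^{-1/2}\cG_0$. The first integral equals $-4\langle h\Delta_-w_-+h'Xw_-,w_+\rangle$, and we substitute $\Delta_-=A_--T_--V_-$. In the second we use $[X,\partial_r]=0$ and $Xb=0$:
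\begin{align*}
\int b\,\partial_rw_-X\overline{w_+}={}&\int Xw_-\big(b\,\partial_r+b'+b\Delta_+r\big)\overline{w_+}\\
&-\int b(\Delta_-r)\partial_rw_-\overline{w_+}.
\end{align*}
The diagonal contributes no boundary term, since $b$ vanishes there to second order. The terms with a factor $\Delta_-r$ are bounded by $C\int\sigma r|w_+|_1|w_-|_1$. They are negligible, because $(\sigma r)^2\le C_La'/\tau$. Up to negligible terms we arrive at
\[
\cC^0_{+-}=-4\langle A_-w_-,hw_+\rangle+4\langle hV_-w_-,w_+\rangle+\langle Xw_-,\mathcal F\rangle+\mathcal E,
\]
where
\[
\mathcal F=-8b\,\partial_rw_++(8ab-4h'-4b'-4b\Delta_+r)w_+,\qquad|\mathcal F|\le C\sigma\Lambda|w_+|_1 .
\]

Write $X=\widetilde X-\beta_-$. By \eqref{eq:G1} and $\sigma^2\le2a'/L$, we have $|\langle\widetilde Xw_-,\mathcal F\rangle|\le CL^{-1/2}\cG_0$ up to a negligible term. The part $\frac12\Delta_-r$ of $\beta_-$ gives a negligible term, as above. There remain the pairings of $w_-$ with $h\overline{V_-}w_+$ and with $(\Im V_-/a)\mathcal F$. By \eqref{eq:w1}, \eqref{eq:w2} and \eqref{eq:V}, their coefficients satisfy the hypotheses of Lemma \ref{lem:pair} after division by $C_L\eta$. So they are negligible too.
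\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
First let $V=V^s$ and $w\in C_c^\infty$. Expanding the squares gives
\[
Q(w)=\sum_{i,j}\|A_iw_j\|^2+\cC_{++}+\cC_{--}+2\Re\,\cC_{+-}.
\]
Splitting $A_j$ into its symmetric and skew-symmetric parts gives $\|A_jw_j\|^2\ge\|\widetilde T_jw_j\|^2-\frac12\cC_{jj}$. We apply this to one tenth of each $\|A_jw_j\|^2$:
\[
Q(w)\ge\|A_+w_-\|^2+\sum_j\Big(\tfrac9{10}\|A_jw_j\|^2+\tfrac1{10}\|\widetilde T_jw_j\|^2+\tfrac{19}{20}\cC_{jj}\Big)-2|\cC_{+-}| .
\]
By Lemma \ref{lem:G},
\[
8\|A_-w_-\|\,\|hw_+\|\le\tfrac9{10}\|A_-w_-\|^2+\big(\tfrac{160}{27}+CL^{-1/2}\big)I_1 .
\]
Since $\frac{19}{20}\cdot8-\frac{160}{27}>1$, Lemma \ref{lem:comm} gives
\[
Q(w)\ge(c-CL^{-1/2})\cG_0-C_L(\eta+\tau^{-1/2})\cG .
\]
Fix $L$ large, then $\eta$ small and $\tau_0$ large. As $\cG\le C_L\cG_0$, we obtain \eqref{eq:key}. Adding $V^r$ changes $Q(w)^{1/2}$ by at most $C\eta\tau\|w\|$. This is absorbed for small $\eta$, because $a',m\ge1$ and $\tau\le C_L\Lambda$.

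Now let $w\in L^2$ and $Q(w)<\infty$. The system defining $Q$ is elliptic: the determinant of its principal symbol is $|\xi|^4+(J\xi\cdot\xi)^2$, up to sign. For fixed $\tau$, interior estimates on balls of radius comparable to $t^L$ give $w\in H^2_{\rm loc}$ and $t^L|w|_1\in L^2$. Put
\[
w^n=\big(nt/(1+nt)\big)^{2L+2}w,\qquad\text{so that}\quad t^{-L-2}|w^n|_1\in L^2 .
\]
Cut $w^n$ off near $t=0$ and for large $d_g(0,x)$. The commutators are dominated by a multiple of $t^{-1}|w^n|_1$ and tend to zero as the cutoffs are removed. After mollification and Fatou's lemma, \eqref{eq:key} therefore holds for $w^n$, with a finite left side. Furthermore,
\[
Q(w^n)\le2Q(w)+C_L\int\frac{|w^n|_1^2}{t^2(1+nt)^2}.
\]
The last integral is at most $C_L(\tau^{-1}+n^{-2})$ times the left side of \eqref{eq:key} for $w^n$. Absorb it and let $n\to\infty$.
\end{proof}

\subsection{The stability estimates}

From now on $L$ and $\eta$ are fixed. Constants may depend on $R$, $\cA$ and $q$, but not on $k$ or $\tau$. Fix $c_0>0$ such that $r\ge c_0|x-y|$. For $K_0\in C^2(\overline N\times\overline N)$ define
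\begin{gather*}
S=\tau^{-2}|(P_x+P_y)K_0|+\tau^{-1}|(P_x-P_y)K_0|,\\
\mathcal S^2=\tau^3\iint_{N\times N}S^2e^{-c_0\tau|x-y|}\,dx\,dy .
\end{gather*}

\begin{lemma}\label{lem:bisol}
There is $C_0$ such that, for $\tau\ge C_0(1+k)^\kappa$ and every such $K_0$, there is a bisolution $K=K_0-K'$ with
\begin{gather*}
\|K'\|_{L^2(B_{2R}\times B_{2R})}\le e^{C\tau}\mathcal S,\qquad\Big(\int_{B_1}|K'(x,x)|^2dx\Big)^{1/2}\le C\mathcal S,\\
\sup_{x\in B_1}|K'(x,x)|\le C\tau^{3/2}\mathcal S+C\sup_{|x-y|\le2/\tau}S .
\end{gather*}
The constants depend on $q$ only through $\gamma$ and a bound for $\|q\|_{C^\gamma}$.
\end{lemma}

\begin{proof}
Let $q^s$ be the mollification of $q$ with an even kernel at the scale $\tau^{-1/2}$. Then $\|q^s\|_{C^2}\le C\tau^{1-\gamma/2}$ and $\|q-q^s\|_{L^\infty}\le C\tau^{-\gamma/2}$. Since $(1+k)^2\tau^{-1-\gamma/2}\le1/C_0$, the potential $V$ in \eqref{eq:conf} satisfies the hypotheses of Proposition \ref{prop:key} for large $C_0$.

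We use the duality argument of \cite{Hor}. Consider the operators
\[
Dv=(A_+v,A_-v),\qquad D'f=A_+f_--A_-f_+
\]
on $L^2(\cM)$, with their maximal domains. If $v$ and $Dv$ are locally square integrable, then $D'Dv=0$. This holds for bounded $V$, since $V(x)$ commutes with $\Delta_{g,y}$ and $V(y)$ with $\Delta_{g,x}$.

Let $\Theta=e^{-\Phi-(\phi(x)+\phi(y))/2}$ and $f=D(\Theta K_0)$. By \eqref{eq:conf},
\[
f_\pm=2\Theta\big(\varrho(x)P_xK_0\pm\varrho(y)P_yK_0\big).
\]
On $\cM$ we have $\varrho(x)/\varrho(y)=1+O(r)$, $|\phi(x)-\phi(y)|\le C$ and $\Phi\ge\tau r-C$. The volume element is comparable to $e^{3\phi(x)+3\phi(y)}dx\,dy$. It follows that $f\in L^2$, $D'f=0$ and
\[
\int_{\cM}\Big(\frac{|f_+|^2}{a'\Lambda^2}+\frac{|f_-|^2}{m\Lambda^2}\Big)
\le C\tau^{-2}\int_{\cM}\big(\rho^2|f_+|^2+|f_-|^2\big)\le C\tau^{-3}\mathcal S^2 .
\]
Let $w$ belong to the domain of $D^*$, and let $w'$ be its orthogonal projection onto $\ker D'$. Then $w-w'$ is orthogonal to the range of $D$, so $D^*w'=D^*w$. Proposition \ref{prop:key} gives
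\[
|\langle f,w\rangle|=|\langle f,w'\rangle|\le C\tau^{-3/2}\mathcal S\,\|D^*w\| .
\]
By the Hahn--Banach theorem there is $v$ with $Dv=f$ and $\|v\|\le C\tau^{-3/2}\mathcal S$. Put $K'=v/\Theta$. Then $K_0-K'$ is a bisolution. On $B_{2R}\times B_{2R}$ we have $r\le\frac12$ and $\Phi\le C\tau|x-y|$, so
\[
\tau^3\iint_{B_{2R}\times B_{2R}}|K'|^2e^{-C\tau|x-y|}\,dx\,dy\le C\mathcal S^2 .
\]
This proves the first bound.

Finally, $|(P_x+P_y)K'|\le\tau^2S$ and $k\le\tau$. Let $O\subset\R^6$ be a ball of radius $1/\tau$ centered on the diagonal over $B_1$, and let $O'$ be the concentric ball of half the radius. The rescaled interior estimates and the trace map $H^2(\R^6)\to L^2(\R^3)$ give
\begin{gather*}
\int_{(x,x)\in O'}|K'(x,x)|^2dx\le C\tau^3\int_O(|K'|^2+S^2),\\
\sup_{O'}|K'|\le C\tau^3\|K'\|_{L^2(O)}+C\sup_OS .
\end{gather*}
A covering of the diagonal with bounded overlap completes the proof.
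\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f=\nu_{\le\lambda}$, which is real and smooth. Take $K_0(x,y)=f(z)$ with $z=(x+y)/2$. Then
\[
P_xK_0=\tfrac14\cA(x):\nabla^2f(z)+\tfrac12(\dv\cA)(x)\cdot\nabla f(z)+k^2(1+q(x))f(z).
\]
The formula for $P_yK_0$ is the same, with the coefficients evaluated at $y$. Since $|q(x)-q(y)|\le C|x-y|^{\gamma/2}$, integration in $z$ and $x-y$ gives
\[
\mathcal S\le C\big(\lambda^2\tau^{-2}+k^2\tau^{-1-\gamma/2}\big)\|f\|_{L^2}.
\]
Choose $\tau=C_1\lambda$ with $C_1$ large. Lemma \ref{lem:bisol} provides a bisolution with
\[
\|K\|_{L^2}\le e^{C\lambda}\|f\|_{L^2},\qquad\Big(\int_{B_1}|K(z,z)-f(z)|^2dz\Big)^{1/2}\le\tfrac12\|f\|_{L^2}.
\]
By Lemma \ref{lem:data},
\[
\|f\|_{L^2}^2=\int\nu f\le e^{C\lambda}\delta\|f\|_{L^2}+\tfrac12\|\nu\|_{L^2}\|f\|_{L^2}.
\]
Together with $\|\nu\|_{L^2}\le\|f\|_{L^2}+\|\nu_{>\lambda}\|_{L^2}$, this proves \eqref{est:main}.

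Suppose that $\|\nu\|_{H^s}\le1$. Then $\|\nu_{>\lambda}\|_{L^2}\le\lambda^{-s}$. For $s>\frac32$, Fourier inversion gives $\|\nu\|_{L^\infty}\le C\lambda^{3/2}\|\nu\|_{L^2}+C\lambda^{3/2-s}$. Hence, for some $C_2\ge1$,
\[
\|\nu\|_{L^p}\le e^{C_2\lambda}\delta+C_2\lambda^{-s_p},\qquad\lambda\ge(1+k)^\kappa .
\]
If $\ln\delta^{-1}\ge2C_2(1+k)^\kappa$, choose $\lambda=\ln\delta^{-1}/(2C_2)$; for $\delta=0$ let $\lambda\to\infty$. Otherwise \eqref{est:log} follows from $\|\nu\|_{L^p}\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ordered}]
The second inequality follows from the first by minimizing over $\lambda$ in
\[
\|\nu\|_{L^\infty}\le C\lambda^3\|\nu\|_{L^1}+C\lambda^{3/2-s}\|\nu\|_{H^s}.
\]
Since $\nu\ge0$, Lemma \ref{lem:data} reduces the first inequality to finding a bisolution of the right size with $\Re K(x,x)\ge c>0$ on $B_1$. In the homogeneous medium take $K=e^{\ii k(x_1-y_1)}$, for which $\|\cB_x\cB_yK\|\le C(1+k)^2$. For Lipschitz $q$ take $K_0=1$. Then $S\le Ck^2\tau^{-2}(1+\tau|x-y|)$, so $|K'(x,x)|\le Ck^2\tau^{-1/2}$. The choice $\tau=C_1(1+k)^4$ suffices.

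Now let $q$ be smooth and $n:=1+q\ne0$. We use the leading term of a Hadamard expansion. As $\Im n\ge0$, the function $\alpha=(n/\det\cA)^{1/2}$ can be chosen smooth, with values in the closed first quadrant. With $z=(x+y)/2$ and $v=x-y$, put
\[
\Gamma=n(z)\,v\cdot\cA(z)^{-1}v,\qquad j(\zeta)=\frac{\sin\sqrt\zeta}{\sqrt\zeta},\qquad K_0=\alpha(z)\,j(k^2\Gamma).
\]
The function $j$ is entire and solves $4\zeta j''+6j'+j=0$. Therefore
\[
P_xK_0=k^4E_4\,j''(k^2\Gamma)+k^2E_2\,j'(k^2\Gamma)+E_0\,j(k^2\Gamma),
\]
where $E_0=\nabla_x\cdot(\cA(x)\nabla_x\alpha)$, $\alpha$ stands for $\alpha(z)$, and
\begin{align*}
E_4&=\alpha\big(\cA(x)\nabla_x\Gamma\cdot\nabla_x\Gamma-4n(x)\Gamma\big),\\
E_2&=2\cA(x)\nabla_x\alpha\cdot\nabla_x\Gamma+\alpha\big(\nabla_x\cdot(\cA(x)\nabla_x\Gamma)-6n(x)\big).
\end{align*}
Let $\mathsf g=n\cA^{-1}$. Taylor expansion at $z$ gives
\[
n(x)^{-1}\cA(x)\nabla_x\Gamma=2v-\mathsf g^{-1}(v\cdot\nabla\mathsf g)v+\tfrac12\mathsf g^{-1}\nabla_z(v\cdot\mathsf gv)+O(|v|^3).
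\]
It follows that the cubic terms in $E_4$ cancel. Since $\det\mathsf g=n^2\alpha^2$, it also follows that
\[
n(x)^{-1}\nabla_x\cdot(\cA(x)\nabla_x\Gamma)=6-2v\cdot\nabla\alpha/\alpha+O(|v|^2).
\]
Hence $E_l=O(|v|^l)$ for $l=0,2,4$. These orders are even, so $E_l(x,y)-E_l(y,x)=O(|v|^{l+1})$. As $K_0$ and $\Gamma$ are symmetric, we obtain for $\tau\ge k$
\[
S\le C\tau^{-2}(1+\tau|v|)^5e^{Ck|v|}.
\]
For $\tau=C_1(1+k)$ with $C_1$ large, Lemma \ref{lem:bisol} with $\gamma=2$ gives $|K(x,x)-\alpha(x)|\le C\tau^{-1/2}$ on $B_1$ and $\|K\|_{L^2}\le e^{C\tau}$. Thus $e^{-\ii\pi/4}K$ is the required bisolution.
\end{proof}

\subsection{Optimality}

We first give a lower bound in terms of the analytic continuation of the Green function.

\begin{lemma}\label{lem:low}
Let $B(z_0,3r_0)\subset B_1$ and $s>\frac32$. Suppose that for all $x\in\partial B_R$ the function $G(x,\cdot)$ extends holomorphically to $\{z\in\mathbb C^3:|z-z_0|<3r_0\}$, with modulus at most $G_*$. Then
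\[
\omega_p(k,\delta)\ge c\big(1+(\ln(G_*^2/\delta))_+\big)^{-s_p},\qquad c=c(r_0,R,s)>0 .
\]
\end{lemma}

\begin{proof}
We translate $z_0$ to $0$. Take $0\le\chi_0\in C_c^\infty(B_{2r_0})$ equal to $1$ on $B_{r_0}$. Take a real Schwartz function $\psi$ with $\psi(0)=1$ and $\hat\psi$ supported in $1\le|\xi|\le2$. For $\lambda\ge1$ let
\[
\nu_\lambda(z)=\lambda^{3/2-s}\chi_0(z)e^{-\lambda|z|^2}\psi(\lambda z).
\]
Rescaling shows that $\|\nu_\lambda\|_{H^s}\le C$ and $\|\nu_\lambda\|_{L^p}\ge c\lambda^{-s_p}$. Also $|\nu_\lambda|\le C\chi_0$.

By \eqref{eq:F}, the data of $\nu_\lambda$ are a superposition of the integrals
\[
\int\chi_0(z)e^{-\lambda z\cdot z+\ii\lambda\xi\cdot z}G(x,z)G(y,z)\,dz,\qquad1\le|\xi|\le2 .
\]
Deform the contour to $z+\ii\chi_1(z)\xi$, where $\chi_1\in C_c^\infty(B_{r_0})$, $0\le\chi_1\le r_0/2$ and $\chi_1(0)>0$. The real part of the exponent becomes $-\lambda(|z|^2+\chi_1(1-\chi_1)|\xi|^2)\le-c_1\lambda$.

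For suitable small $c_2,c_3$, the functions $\mu_2=c_2\chi_0$ and $\mu_1=\mu_2+c_3\nu_\lambda$ are thus admissible strengths whose data differ by at most $G_*^2e^{-c_1\lambda}$. Take $\lambda=1+c_1^{-1}(\ln(G_*^2/\delta))_+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(a) Some ball in $B_1$ misses the supports of $\cA-I$ and $q$. There $G(x,\cdot)$ solves a constant coefficient Helmholtz equation and is bounded uniformly in $x$. So Lemma \ref{lem:low} applies on a smaller ball. For the second claim take $\mu_2=0$ and $\mu_1=\lambda^{3/2-s}\chi_0(\lambda\,\cdot)$. Then $\|\mu_1\|_{H^s}\le C$, $\|\mu_1\|_{L^\infty}\ge\lambda^{3/2-s}$ and $\delta\le C\lambda^{-3/2-s}$.

(b) Let $q=\ii\chi$, where $\chi\in C_c^\infty(B_1)$, $0\le\chi\le1$ and $\chi=1$ on $B_{3/4}$. Fix $x\in\partial B_R$. Write $U=G(x,\cdot)=U_0+U_1$, where $U_0$ is the free Green function. Then $U_1$ is radiating and $PU_1=-\ii k^2\chi U_0$. Multiplying by $\overline{U_1}$ and taking imaginary parts gives $\int\chi|U_1|^2\le\int\chi|U_0U_1|$. Hence $\|U\|_{L^2(B_{3/4})}\le C$.

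Let $\chi_2\in C_c^\infty(B_{3/4})$ equal $1$ on $B_{1/2}$. In $B_{1/2}$ we have
\[
U=-\frac{e^{\ii k\sqrt{1+\ii}\,|\cdot|}}{4\pi|\cdot|}*\big(2\nabla\cdot(U\nabla\chi_2)-U\Delta\chi_2\big).
\]
The second factor is supported in $|z|\ge\frac12$, and $\Im\sqrt{1+\ii}>0$. So $U$ extends holomorphically to a fixed complex ball about $0$, with $|U|\le Ce^{-ck}$. Lemma \ref{lem:low} gives the bound on $\omega_p$. The pair $\mu_1=\chi_0$, $\mu_2=0$ gives the bound on $C_k$.

(c) For $x\in\partial B_R$, the free Green function $U_0$ is holomorphic and bounded by $Ce^{Ck}$ in a fixed complex neighborhood of $\overline{B_1}$. On $B_1$ it is therefore within $Ce^{Ck-cl}$ of a polynomial of degree $l$. Hence there is $l_0=l_0(R)\ge1$ such that the spherical harmonics of degree $l>l_0k$ contribute $O(e^{-k})$ to $U_0$ in $L^2(B_1)$. Choose a smooth radial $q\ge0$ with
\[
1+q(z)=(l_0+2)^2|z|^{-2}\qquad\text{for }\tfrac14\le|z|\le\tfrac12 .
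\]

By \cite[Theorem 1.1]{LSW}, the cutoff resolvent of $-(1+q)^{-1}\Delta$ is bounded on $L^2$ by $Ck^C$ for all $k\ge1$ outside a set of finite measure. For such $k$, the map from the incident field to the total field has norm at most $Ck^C$ on $L^2(B_1)$. It commutes with rotations. Up to an error $O(k^Ce^{-k})$ in $L^2$, the function $G(x,\cdot)$ is thus given on the shell by
\[
|z|^{-1/2}\sum_{l\le l_0k}\ \sum_{|j|\le l}\big(c^+_{lj}e^{\ii\omega_l\zeta}+c^-_{lj}e^{-\ii\omega_l\zeta}\big)Y_{lj}(z/|z|),\qquad\zeta=\ln|z| .
\]
Here the $Y_{lj}$ are real and orthonormal, $\omega_l^2=(l_0+2)^2k^2-(l+\frac12)^2\ge k^2$, and $\sum|c^\pm_{lj}|^2\le Ck^C$.

We use an Ehrenpreis cutoff. Start from a fixed smooth bump of integral $1$ in $(-\ln4,-\ln2)$. Convolve it $\lfloor c_1k\rfloor$ times with the uniform probability density on $[-2/k,2/k]$. For small $c_1$, the result $\psi_k$ has support in a fixed compact subset of that interval. It has integral $1$ and is bounded in $C^\infty$. Moreover $|\widehat{\psi_k'}(\omega)|\le Ce^{-ck}$ for $|\omega|\ge2k$.

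Let $\nu(z)=|z|^{-2}\psi_k'(\ln|z|)$. Then $\|\nu\|_{H^s}\le C$ and $\|\nu\|_{L^p}\ge c$. By orthogonality, the two finite sums contribute to \eqref{eq:F} only through $\widehat{\psi_k'}(0)=0$ and $\widehat{\psi_k'}(\pm2\omega_l)$. So the data of $\nu$ are $O(k^Ce^{-ck})$. Take for $\mu_2$ a small fixed smooth strength that is positive on the closed shell, and let $\mu_1=\mu_2+c_3\nu$ with $c_3$ small.
\end{proof}

\section{Conclusion}\label{sec:4}

For a $C^{1,1}$ index and any smooth anisotropy, correlations at one frequency determine the source strength at the optimal logarithmic rate as soon as the noise is below $e^{-Ck}$. Absorption and trapping each make exponentially small noise necessary in general.

Two questions remain open. For $q\in C^\gamma$ with $\gamma<2$, the best threshold exponent lies between $1$ and $4/(2+\gamma)$, and we have not determined it. For ordered strengths, we have obtained the optimal order $e^{Ck}$ of the Lipschitz constant only when $q$ is smooth and $1+q$ does not vanish.

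\end{document}
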